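\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{sublemma}{}[theorem]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ba}{\backslash}
\newcommand{\cl}{{\rm cl}}
\newcommand{\fcl}{{\rm fcl}}
\newcommand{\btu}{\bigtriangleup}
\newcommand{\ifc}{internally $4$-connected}
\newcommand{\sfc}{sequentially $4$-connected}
\newcommand{\ffsc}{$(4,4,S)$-connected}

\begin{document}

\title[A short proof of a bowtie theorem]{A Short Proof of a Bowtie Theorem for Internally $4$-connected Binary Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ and $N$ be \ifc\ binary matroids with at least sixteen and at least seven elements, respectively. Suppose that $M$ has disjoint triangles $\{1,2,3\}$ and $\{4,5,6\}$ and a cocircuit $\{2,3,4,5\}$, that $M\ba 4$ is \ffsc\ with an $N$-minor, and that $M\ba 1,4$ has no $N$-minor. Chun and Oxley proved that one of a short list of moves then produces a smaller \ifc\ matroid with an $N$-minor. We give a short, self-contained proof of their theorem. It also shows that two of their moves, those for rings of bowties and augmented $4$-wheels, are not needed.
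\end{abstract}

\maketitle

\section{Introduction}

Seymour's Splitter Theorem~\cite{seymour} lets one descend from a $3$-connected matroid to a $3$-connected minor in small steps without losing $3$-connectivity. Johnson and Thomas~\cite{johtho} studied the corresponding problem for \ifc\ graphs, and Geelen and Zhou~\cite{geezho} obtained a result for binary matroids in which the intermediate matroids have weaker connectivity. A splitter theorem that stays within the \ifc\ binary matroids was proved by Chun, Mayhew, and Oxley in a series of nine papers ending with~\cite{IX}. Here we give a short proof of the main theorem of the seventh paper, which is due to Chun and Oxley~\cite{VII}.

Our notation is that of~\cite{oxley}. A $3$-connected matroid is {\it \ifc} if each of its $3$-separations has a side that is a triangle or a triad. It is {\it \ffsc} if each has a side that is a triangle, a triad, or a $4$-element fan. A {\it bowtie} $(T,T',D)$ consists of disjoint triangles $T$ and $T'$ and a $4$-cocircuit $D\subseteq T\cup T'$.

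The first five papers in the series (see~\cite{V}) reduce the problem, up to duality, to the case in which $M$ has a bowtie $(\{1,2,3\},\{4,5,6\},\{2,3,4,5\})$ such that $M\ba 4$ is \ffsc\ and has an $N$-minor. The sixth paper~\cite{VI} treats the case in which $M\ba 1,4$ has an $N$-minor and $M\ba 1$ is not \ffsc. The seventh treats the case in which $M\ba 1,4$ has no $N$-minor.

To state the result, we need four structures. Throughout the paper, we write
\begin{align*}
T_i&=\{a_i,b_i,c_i\}, & D_i&=\{b_i,c_i,a_{i+1},b_{i+1}\},\\
S_i&=\{c_i,d_i,a_{i+1}\}, & C_i&=\{d_{i-1},a_i,c_i,d_i\}.
\end{align*}
An {\it open string} of length $n\ge 1$ consists of distinct elements $b_0,c_0,a_1,b_1,c_1,\dots,a_n,b_n,c_n$ such that $T_1,\dots,T_n$ are triangles and $D_0,\dots,D_{n-1}$ are cocircuits. To {\it trim} it is to delete $c_0,c_1,\dots,c_n$. An open string with $n\ge 3$ forms
\begin{itemize}
\item[(R)] an {\it open rotor chain} if $\{c_{i-1},b_i,a_{i+1}\}$ is a triangle for $1\le i<n$;
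\item[(L)] a {\it ladder structure} if $S_0,\dots,S_{n-1}$ are triangles and $C_1,\dots,C_n$ are cocircuits, where $\{d_{n-2},a_{n-1},c_{n-1},a_n,c_n\}$ may take the place of $C_{n-1}$;
\item[(E)] an {\it enhanced quartic ladder} if $S_0,\dots,S_{n-3}$, $\{c_{n-2},b_{n-1},b_n\}$, and $S_{n-1}$ are triangles, and $C_1,\dots,C_{n-3}$, $\{d_{n-3},a_{n-2},c_{n-2},b_n,c_n\}$, and $C_n$ are cocircuits.
\end{itemize}
In (L) and (E), the elements $d_i$ that occur are distinct and lie outside the string, except that $d_n$ may be $b_0$. Trimming the string in (E) is an {\it enhanced-ladder move}. Finally, for $n\ge3$,
\begin{itemize}
\item[(Q)] an {\it open quartic ladder} consists of triangles $T_0,\dots,T_{n+1},S_1,\dots,S_{n-1}$ and cocircuits $D_0,\dots,D_n,C_1,\dots,C_n$, whose elements are distinct except that possibly $a_0=c_{n+1}$ or $T_0=T_{n+1}$.
\end{itemize}
Deleting $c_1,\dots,c_n$ and contracting $b_n$ in (Q) is a {\it mixed ladder move}.

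In~\cite{VII}, these structures are defined by Figures~1, 6(b), 4, and~8, respectively. The lists above have been compiled from the text and captions of~\cite{VI,VII,VIII}; see also Remark~\ref{rem}. In (L), our $b_0,c_0,d_0$ are the elements $\gamma,\beta,\alpha$ of~\cite{VII}. In (E), our $c_n,c_{n-1},\dots,c_0$ are the elements $c_2,c_1,c_0,v_0,\dots,v_k$ there, and our $d_n$ and $b_0$ are $d_2$ and $w_k$.

\begin{theorem}
\label{main}
Let $M$ and $N$ be \ifc\ binary matroids with at least sixteen and at least seven elements, respectively. Suppose that $(\{1,2,3\},\{4,5,6\},\{2,3,4,5\})$ is a bowtie of $M$, that $M\ba 4$ is \ffsc\ and has an $N$-minor, and that $M\ba 1,4$ has no $N$-minor. Then, for some $(M_0,N_0)$ in $\{(M,N),(M^*,N^*)\}$, an \ifc\ proper minor of $M_0$ with an $N_0$-minor can be obtained by
\begin{itemize}
\item[(i)] removing at most three elements; or
\item[(ii)] trimming an open rotor chain or a ladder structure; or
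\item[(iii)] a mixed ladder move; or
\item[(iv)] an enhanced-ladder move.
\end{itemize}
\end{theorem}

This implies \cite[Theorem~1.4]{VII}, which has the same hypotheses but also allows trimming a ring of bowties and deleting the central cocircuit of an augmented $4$-wheel. The proof in~\cite{VII} uses the main theorem of~\cite{VI} and many lemmas from the earlier papers. The proof below uses only standard facts about binary matroids and connectivity.

Several of its ingredients come from the work of Chun, Mayhew, and Oxley. Lemma~\ref{fanminor} sharpens \cite[Lemma~4.1]{VI}, and Lemma~\ref{bowtie}(ii) is \cite[Lemma~4.2]{VI}. Lemma~\ref{seq} packages an argument used throughout their series. Carrying an $N$-minor along a string of bowties is the subject of \cite[Lemmas~5.2 and~5.7]{VI}. Lemma~\ref{third} is close to \cite[Lemma~3.8]{VII}, and the passage to the dual in Lemma~\ref{configA} is from \cite[Lemma~7.3]{VII}. The plan of growing a ladder in Section~\ref{ladders}, including its $16$-element exceptional case, follows \cite[Lemmas~6.2, 6.3, and~8.5]{VII}. The simplification comes from the two devices described in Section~\ref{out}.

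Sections~\ref{prelim} and~\ref{fans} contain preliminaries. After the outline in Section~\ref{out}, we treat strings in Section~\ref{strings}, triangles with a contractible element in Section~\ref{contr}, and ladders in Section~\ref{ladders}. The theorem is proved in Section~\ref{proof}.

\section{Preliminaries}
\label{prelim}

All matroids in this paper are binary. From now on, $M$ and $N$ are \ifc, with $|E(M)|\ge16$ and $|E(N)|\ge7$. We write $N\preceq H$ when $H$ has an $N$-minor.

A {\it cycle} is a disjoint union of circuits, and a {\it cocycle} is a disjoint union of cocircuits. The cycles and the cocycles form vector spaces under symmetric difference, each the orthogonal complement of the other. In particular, a cycle meets a cocycle in an even number of elements; we call this {\it orthogonality}. Since $\lambda(Y)=r(Y)+r^*(Y)-|Y|$, a set $Y$ that contains $p$ linearly independent cycles and $q$ linearly independent cocycles satisfies
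\begin{equation}
\label{count}
\lambda(Y)\le |Y|-p-q.
\end{equation}
In a $3$-connected matroid with at least four elements, every non-empty cycle or cocycle has at least three elements. Hence two triangles share at most one element, and two $4$-cocircuits share at most two.

A {\it $4$-fan} $(u,v,w,x)$ consists of a triangle $\{u,v,w\}$ and a triad $\{v,w,x\}$. Its {\it guts element} is $u$ and its {\it coguts element} is $x$. By orthogonality, any triangle and triad that meet form a $4$-fan. Neither $M$ nor $N$ has a $4$-fan. This follows from~\eqref{count} unless $|E(N)|=7$, in which case $N$ is $F_7$ or $F_7^*$.

The {\it full closure} $\fcl(U)$ is the smallest set that contains $U$ and is closed in both the matroid and its dual. Let $(U,V)$ be a $3$-separation of a $3$-connected matroid $H$. Then $\fcl(U)=E(H)$ if and only if $V$ has a {\it sequential ordering}, that is, an ordering in which every initial segment $Y$ has $\lambda(Y)\le2$. We call $H$ {\it \sfc} if one side of every $3$-separation has such an ordering. The first four elements of a sequential ordering form a $4$-fan in some order. Thus a \sfc\ matroid with no $4$-fan is \ifc.

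Finally, $N$ is simple and cosimple. So if $N\preceq H$ and $y$ lies in a cycle of $H$ of size at most two, then $N\preceq H\ba y$, and dually. Interchanging the elements of a $2$-element cycle or cocycle is an automorphism.

\section{Some results for fans and bowties}
\label{fans}

We begin with the effect of a fan on $N$-minors.

\begin{lemma}
\label{fanminor}
Let $u,v,w,x$ be distinct elements of a matroid $H$ such that $\{u,v,w\}$ is a cycle and $\{v,w,x\}$ is a cocycle. Suppose that $H/I\ba J\cong N$.
\begin{itemize}
\item[(i)] If $N\not\preceq H/x$, then $u\in J$ and $\{v,w,x\}$ is a triad of $H/I\ba J$.
\item[(ii)] If $N\not\preceq H\ba u$, then $x\in I$ and $\{u,v,w\}$ is a triangle of $H/I\ba J$.
\end{itemize}
\end{lemma}

\begin{proof}
By duality, it suffices to prove (i). Deleting $v$ or $w$ puts $x$ in a $2$-element cocycle, so neither $H\ba v$ nor $H\ba w$ has an $N$-minor. Contracting $u$, $v$, or $w$ puts $v$ or $w$ in a $2$-element cycle, so none of $H/u$, $H/v$, and $H/w$ has an $N$-minor. Hence neither does $H\ba x$. Thus $\{v,w,x\}$ is a triad of $H/I\ba J$, and $u\notin I$. As $N$ has no $4$-fan, $u\in J$.
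\end{proof}

Call a subset $Q$ of $E(H)$ {\it cohesive} if, for every partition $(U,V)$ of $E(H)$, either $\fcl(U)$ or $\fcl(V)$ contains $Q$. A $3$-element cycle or cocycle is cohesive, as is any subset of the full closure of a cohesive set. We need two more examples.
\begin{itemize}
\item[(C1)] If $\{p,q\}$ is cohesive and $\{p,q,a,b\}$ is a cycle or a cocycle, then $\{a,b\}$ is cohesive.
\item[(C2)] If $\{1,2,3\}$, $\{2,4,7\}$, and $\{4,5,6\}$ are cycles and $\{2,3,4,5\}$ is a cocycle, then $\{1,2,\dots,7\}$ is cohesive.
\end{itemize}
To check these, assume that $\fcl(U)$ contains $\{p,q\}$ or $\{2,4,7\}$, respectively. If $U$ meets $\{a,b\}$ or $\{1,3,5,6\}$, respectively, then $\fcl(U)$ contains the required set. Otherwise $\fcl(V)$ does.

\begin{lemma}
\label{seq}
Let $H$ be a \sfc\ matroid with at least seven elements. Suppose that $c$ is in no triad of $H$ and that $c\in\cl(Q)$ for some cohesive set $Q$ of $H\ba c$. Then $H\ba c$ is \sfc.
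\end{lemma}

\begin{proof}
The matroid $H'=H\ba c$ is simple and cosimple, so $\lambda_{H'}(Y)=|Y|$ when $|Y|\le2$. Suppose that $(U,V)$ is a $1$-separation, a $2$-separation, or a non-sequential $3$-separation of $H'$. Then $|U|,|V|\ge3$. Let $U'=\fcl_{H'}(U)$ and $V'=V-U'$. We may assume that $Q\subseteq U'$, so $\lambda_H(V')=\lambda_{H'}(V')$. We can pass from $(U,V)$ to $(U',V')$ one element at a time without increasing $\lambda_{H'}$.

If $\lambda_{H'}(V)\le1$, then the shrinking side never has exactly two elements, so $(U'\cup c,V')$ contradicts the $3$-connectivity of $H$. Hence $H'$ is $3$-connected and $(U,V)$ is non-sequential. Then $V'\ne\emptyset$, so $|V'|\ge3$ because $U'$ is closed and $H'$ is cosimple. Thus $(U',V')$ is a non-sequential $3$-separation of $H'$. But one of $U'\cup c$ and $V'$ has a sequential ordering in $H$, and omitting $c$ leaves a sequential ordering in $H'$; a contradiction.
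\end{proof}

The next lemma lets us keep track of all $4$-fans as elements are removed.

\begin{lemma}
\label{peel}
Let $H$ be a \sfc\ matroid that has at least seven elements and has a $4$-fan $(c,p,q,b)$.
\begin{itemize}
\item[(i)] Suppose that every $4$-fan of $H$ has guts element $c$. Then $H\ba c$ is \sfc. Moreover, if $(u,v,w,x)$ is a $4$-fan of $H\ba c$, then $\{u,v,w\}$ avoids every triad of $H$, the set $\{v,w,x,c\}$ is a cocircuit of $H$, and $x\in\{p,q\}$.
\item[(ii)] Suppose that every $4$-fan of $H$ has coguts element $b$. Then $H/b$ is \sfc. Moreover, if $(u,v,w,x)$ is a $4$-fan of $H/b$, then $\{v,w,x\}$ avoids every triangle of $H$, the set $\{u,v,w,b\}$ is a circuit of $H$, and $u\in\{p,q\}$.
\end{itemize}
\end{lemma}

\begin{proof}
The two parts are dual, and we prove (i). A triad containing $c$ would form a $4$-fan with $\{c,p,q\}$ whose guts element is not $c$. Thus Lemma~\ref{seq} applies with $Q=\{p,q,b\}$. Likewise, $\{u,v,w\}$ meets no triad of $H$, since that would give a $4$-fan whose guts element is not $c$. In particular, $\{v,w,x\}$ is not a triad of $H$, so $\{v,w,x,c\}$ is a cocircuit. By orthogonality, it contains $p$ or $q$. This element lies in a triad of $H$, so it is $x$.
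\end{proof}

\begin{lemma}
\label{bowtie}
Let $T'$ and $T$ be triangles of $M$ whose union contains a $4$-cocircuit $D$. Then
\begin{itemize}
\item[(i)] $(T',T,D)$ is a bowtie;
\item[(ii)] no other $4$-cocircuit meets both $T'$ and $T$; and
\item[(iii)] $M\ba c$ is \sfc, where $\{c\}=T-D$.
\end{itemize}
\end{lemma}

\begin{proof}
Each triangle contains exactly two elements of $D$. If the triangles meet, then $D=T\btu T'$, so $\lambda(D)\le2$ by~\eqref{count}. A second $4$-cocircuit meeting both would lie in $T\cup T'$ and give $\lambda(T\cup T')\le2$. Both are impossible in $M$. Finally, $T-c$ is cohesive in $M\ba c$ by (C1), so (iii) follows from Lemma~\ref{seq}.
\end{proof}

\section{An outline of the proof of the main theorem}
\label{out}

Following~\cite{VII}, we call any of the outcomes of Theorem~\ref{main} a {\it win}. {\bf For the rest of the paper, we assume that there is no win.} This assumption is self-dual. It implies that a \sfc\ proper minor of $M$ with an $N$-minor has a $4$-fan whenever it is obtained by one of the operations in the theorem.

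Two devices keep the argument short. The first is a colouring that records how an element is treated by \emph{every} way of obtaining $N$ after a fixed set has been deleted. Most coincidences between elements, and most unwanted cocircuits, are then excluded by their colours. The second is to delete the elements of a string one at a time, starting from its far end. At each step, all $4$-fans have the same guts element, so Lemma~\ref{peel} supplies the connectivity. Only after reaching an \ifc\ matroid do we ask which structure has been trimmed. In this way, Section~\ref{strings} treats (R), (L), and (E) together.

The hypotheses of the theorem imply that $N\preceq M/5$. Section~\ref{contr} is used to show that $\{4,5,6\}$ is the only triangle meeting $\{4,5\}$. Section~\ref{ladders} then gives a bowtie whose cocircuit contains $\{4,6\}$. If $N\preceq M\ba4/6$, then contracting $\{4,5,6\}$ is a win. Otherwise this bowtie starts a coloured string. That string must return to $\{4,5,6\}$, and applying Section~\ref{ladders} to its last triangle gives a contradiction.

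\section{Strings of bowties}
\label{strings}

Fix a set $X$ such that $N\preceq M\ba X$. A {\it model} is a pair $(I,J)$ of disjoint sets such that $X\subseteq J$ and $M/I\ba J\cong N$. An element is {\it red} if it lies in $J$ for every model $(I,J)$. It is {\it green} if it lies in a triad of $M/I\ba J$ for every model $(I,J)$.

\begin{lemma}
\label{colour}
The colours have the following properties.
\begin{itemize}
\item[(i)] A cocycle of $M$ that contains a green element has at least three elements that are not red.
\item[(ii)] If two elements of a triangle are green, then the third is red.
\item[(iii)] Let $\{b',c',a,b\}$ be a $4$-cocircuit in which $b'$ is green and $c'$ is red, and let $\{a,b,c\}$ be a triangle avoiding $X$. Then $a$ and $b$ are green, and $c$ is red.
\end{itemize}
\end{lemma}

\begin{proof}
If (i) fails, then deleting all the red elements leaves a green element in a cocycle of size at most two. Some model then contracts that element, which is impossible. In (ii), a model cannot contract the third element since $N$ is simple, and cannot keep it since $N$ has no $4$-fan. For (iii), apply Lemma~\ref{fanminor}(i) to $(c,a,b,b')$ in $M\ba(X\cup c')$.
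\end{proof}

An {\it anchor} consists of $X$, an open string $b_0,c_0,T_1$ of length one, and a circuit $Z$ containing $\{b_0,c_0\}$, such that
\begin{itemize}
\item[(A1)] $M\ba c_1$ is \sfc;
\item[(A2)] $c_0\in X$, the elements $a_1$ and $b_1$ are green, and $c_1$ is red; and
\item[(A3)] no triangle other than $Z$ meets $(X\cup Z)-c_0$.
\end{itemize}
For the rest of this section, suppose that $M$ has an anchor. Extend its string to a longest open string $b_0,c_0,T_1,\dots,T_n$ in which $a_i$ and $b_i$ are green and $c_i$ is red for all $i\ge1$. Note that the labels $a_n$ and $b_n$ are interchangeable.

\begin{lemma}
\label{return}
If $(T_n,T,D)$ is a bowtie with $c_n\in D$, then $T=Z$ and $c_0\notin D$.
\end{lemma}

\begin{proof}
We may write $D=\{b_n,c_n,a,b\}$ and $T=\{a,b,c\}$. By Lemma~\ref{colour}(i), neither $a$ nor $b$ is red, so $c_0\notin D$. Suppose that $T\ne Z$. By (A3), $T$ avoids $b_0$ and $X-c_0$.

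If $\{a,b\}$ meets $T_j$, where $1\le j<n$, then $\{a,b\}=\{a_j,b_j\}$ by orthogonality. Then $D\btu D_{j-1}=\{b_{j-1},c_{j-1},b_n,c_n\}$, contrary to Lemma~\ref{colour}(i). Thus $a$ and $b$ lie outside the string. So does $c$, for otherwise $T$ meets some $D_j$ with $j<n$ in $c$ alone. Hence $T$ avoids $X$, and Lemma~\ref{colour}(iii) allows us to extend the string by $T$; a contradiction.
\end{proof}

\begin{lemma}
\label{end}
There is a bowtie $(T_n,T,D)$ with $c_n\in D$. Consequently, $Z$ is a triangle.
\end{lemma}

\begin{proof}
The second assertion follows from the first and Lemma~\ref{return}. Suppose that there is no such bowtie. Let $M_{n+1}=M$, and let $M_i=M\ba c_i,c_{i+1},\dots,c_n$ for $0\le i\le n$. Each of these matroids has an $N$-minor. For $1\le i\le n$, call a $4$-fan $(u,v,w,x)$ of $M_i$ {\it backward} if $\{v,w,x,c_i\}$ is a cocircuit of $M_{i+1}$ and $x\notin T_i$.

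\begin{sublemma}
\label{back}
If $(u,v,w,x)$ is a backward $4$-fan of $M_i$, then $u=c_{i-1}$, none of $v,w,x$ is red, and one of $v$ and $w$ is in $\{a_i,b_i\}$.
\end{sublemma}

The matroid $M$ has a cocircuit $Q$ consisting of $v,w,x,c_i$ and possibly some of $c_{i+1},\dots,c_n$. By orthogonality with $T_i$, we may assume that $v\in\{a_i,b_i\}$. By Lemma~\ref{colour}(i), none of $v,w,x$ is red. The triangle $\{u,v,w\}$ differs from $T_i$. By orthogonality with $D_{i-1}$, it therefore contains exactly one of $b_{i-1}$ and $c_{i-1}$. If it contains the red element $c_{i-1}$, then $u=c_{i-1}$, as required.

Suppose that it contains $b_{i-1}$. If $i=1$, then, by (A3), it is $Z$, which also contains $c_0$. Hence $i\ge2$, and $b_{i-1}$ is green. By Lemma~\ref{colour}(ii), the triangle has a red element. This must be $u$, so $w=b_{i-1}$. Now $Q\btu D_{i-1}$ contains the green element of $T_i-v$, and its only other non-red element is $x$. This contradicts Lemma~\ref{colour}(i), so \ref{back} holds.

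\begin{sublemma}
\label{stop}
For some $m$ with $0\le m\le n$, the matroid $M_m$ is \ifc\ while, for $m<i\le n$, the matroid $M_i$ is \sfc, has a $4$-fan, and has only backward $4$-fans.
\end{sublemma}

We work down from $M_n$, stopping at the first matroid with no $4$-fan. By (A1) or Lemma~\ref{bowtie}(iii), $M_n$ is \sfc. If $(u,v,w,x)$ is a $4$-fan of $M_n$, then $\{v,w,x,c_n\}$ is a cocircuit of $M$, since $M$ has no $4$-fan. Also $x\notin T_n$, for otherwise Lemma~\ref{bowtie}(i) gives a bowtie of the excluded kind. So every $4$-fan of $M_n$ is backward.

Now let $0\le i<n$, and suppose that $M_{i+1}$ has the three listed properties. By~\ref{back}, all of its $4$-fans have guts element $c_i$. Let $P$ be the triangle of one of them. Then $P$ meets $D_i$ in $c_i$ and one of $a_{i+1}$ and $b_{i+1}$, so $b_i\notin P$. By Lemma~\ref{peel}(i), $M_i$ is \sfc. Moreover, if $(u,v,w,x)$ is a $4$-fan of $M_i$, then $\{v,w,x,c_i\}$ is a cocircuit of $M_{i+1}$ and $x\in P-c_i$. If $i\ge1$, then $P\cap T_i=\{c_i\}$, so this fan is backward.

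Suppose that $i=0$. By (A3), $Z$ avoids $T_1,\dots,T_n$, so it is a circuit of $M_1$. By orthogonality, $Z-c_0$ meets $\{v,w,x\}$, and hence meets one of the triangles $\{u,v,w\}$ and $P$. The first avoids $c_0$ and the second avoids $b_0$, so neither is $Z$. This contradicts (A3). Thus, if we reach $M_0$, it has no $4$-fan. This proves~\ref{stop}.

\medskip
It remains to recognize $M_m$ as a win. This is immediate if $n-m\le2$. Otherwise, discard the part of the string before $b_m,c_m$ and renumber so that $m=0$ and $n\ge3$. We make no further use of the anchor.

For $1\le i\le n$, choose a $4$-fan $(c_{i-1},v_i,w_i,x_i)$ of $M_i$ with $v_i\in\{a_i,b_i\}$. We may assume that $v_n=a_n$. Let $P_i=\{c_{i-1},v_i,w_i\}$, and let $Q_i$ be the cocircuit of $M$ associated with this fan in the proof of~\ref{back}. By Lemma~\ref{peel}(i), for $i<n$,
\begin{equation}
\label{xi}
x_i\in\{v_{i+1},w_{i+1}\},
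\end{equation}
and $P_i$ avoids every triad of $M_{i+1}$. These triads include $\{v_j,w_j,x_j\}$ for $i<j\le n$, and $D_j-c_j$ for $i<j<n$. In particular, $w_1,\dots,w_n,x_n$ are distinct. None of them is red, and orthogonality with $P_i$ shows that $w_i\notin D_j$ for $j<i$. Hence $w_n$ lies outside the string. By orthogonality between $Q_n=\{w_n,a_n,c_n,x_n\}$ and the triangles $T_j$, either $x_n$ lies outside the string or $x_n=b_0$. For $i<n$, orthogonality between $P_i$ and $D_i$ leaves two possibilities:
\begin{itemize}
\item $v_i=a_i$ and $w_i$ lies outside the string; or
\item $v_i=b_i$ and $\{w_i,v_{i+1}\}=\{a_{i+1},b_{i+1}\}$.
\end{itemize}
In the second case, call $i$ {\it twisted}.

If $i$ is twisted and $i<n-1$, then $w_i\notin D_{i+1}$, so $w_i=a_{i+1}$ and $i+1$ is twisted. Therefore, if $1$ is twisted, interchanging the labels $a_n$ and $b_n$ gives an open rotor chain. So assume that $1$ is not twisted.

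\begin{sublemma}
\label{cocs}
If $i<n$ and $i$ is not twisted, then either $Q_i=\{w_i,a_i,c_i,w_{i+1}\}$ and $x_i$ lies outside the string, or $Q_i=\{w_i,a_i,c_i,x_i,c_n\}$ and $x_i\in T_n$.
\end{sublemma}

For $j>i$, orthogonality with $T_j$ shows that $c_j\in Q_i$ if and only if $x_i\in T_j$. If this happens with $j<n$, then $P_{j+1}$ meets $Q_i$ in $c_j$ alone, which is impossible. Together with~\eqref{xi}, this proves~\ref{cocs}.

Put $d_n=x_n$, and put $d_{i-1}=w_i$ whenever $w_i$ lies outside the string. If no index is twisted, then \eqref{xi} and~\ref{cocs} give $Q_i=C_i$ for all $i$, except that $Q_{n-1}$ may be $\{d_{n-2},a_{n-1},c_{n-1},a_n,c_n\}$. This is a ladder structure.

Otherwise, let $t$ be the least twisted index, so $t\ge2$. Then $x_{t-1}\in\{b_t,w_t\}\subseteq T_t\cup T_{t+1}$. By~\ref{cocs}, $t=n-1$ and $x_{n-2}=w_{n-1}=b_n$. Hence $P_{n-1}=\{c_{n-2},b_{n-1},b_n\}$ and $Q_{n-2}=\{d_{n-3},a_{n-2},c_{n-2},b_n,c_n\}$, while $Q_i=C_i$ for $i\le n-3$ and for $i=n$. This is an enhanced quartic ladder. In every case we have a win; a contradiction.
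\end{proof}

\begin{remark}
\label{rem}
This remark is not used in the proof of Theorem~\ref{main}. Of our four lists, (E) is the only one that is not spelled out in the text of~\cite{VII}. One can deduce \cite[Theorem~1.4]{VII} without comparing (E) with a diagram, as follows. In the last case above, $M\ba c_{n-2}$ is \sfc\ because of the bowtie $(P_n,P_{n-1},D_{n-1})$. A $4$-cocircuit other than $D_{n-2}$ containing $c_{n-2}$ would contain $b_n$, giving $\lambda(T_{n-2}\cup T_{n-1}\cup T_n)\le2$. By Lemma~\ref{colour}(ii) and orthogonality, a triangle of $M\ba c_{n-2}$ other than $T_{n-1}$ that meets $D_{n-2}$ must be $\{c_{n-3},b_{n-2},a_{n-1}\}$. If this is a triangle, then choosing it as $P_{n-2}$ gives an open rotor chain. If not, then $M\ba c_{n-2}$ has only one $4$-element fan, so it is \ffsc. But $M\ba c_{n-1}$ is not, because of the set $T_n\cup P_{n-1}$. As $N\preceq M\ba c_{n-2},c_{n-1}$, the bowtie $(T_{n-2},T_{n-1},D_{n-2})$ satisfies the hypotheses of \cite[Theorem~1.3]{VI}. Every outcome of that theorem is an outcome of \cite[Theorem~1.4]{VII}.
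\end{remark}

\section{Triangles with a contractible element}
\label{contr}

In this section, we prove two lemmas about a bowtie whose cocircuit has an element that can be contracted while keeping an $N$-minor.

\begin{lemma}
\label{third}
Let $(T',\{a,b,c\},D)$ be a bowtie of $M$ with $\{a,b\}\subseteq D$. If $N\preceq M/b$ and $b$ lies in only one triangle, then $\{a,c\}$ is contained in a $4$-cocircuit.
\end{lemma}

\begin{proof}
Suppose not. We have $N\preceq M\ba c/b$, and $M\ba c$ is \sfc\ by Lemma~\ref{bowtie}(iii). Thus $M\ba c$ has a $4$-fan. For any such fan $(s,p,q,t)$, the set $\{p,q,t,c\}$ is a cocircuit of $M$. It avoids $a$, so it contains $b$, and $b$ must be $t$. By Lemma~\ref{bowtie}(ii), $\{p,q\}$ avoids $T'$.

By Lemma~\ref{peel}(ii), $M\ba c/b$ is \sfc, so it has a $4$-fan $(u,v,w,x)$. Moreover, $\{u,v,w,b\}$ is a circuit, $u\in\{p,q\}$, and $\{v,w\}$ avoids $T'$. By orthogonality with $D$, we have $a\in\{v,w\}$. As $a$ is in no triad of $M$, the set $\{v,w,x,c\}$ is a cocircuit containing $\{a,c\}$; a contradiction.
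\end{proof}

The next lemma concerns the structure called configuration (A) in~\cite{VII}.

\begin{lemma}
\label{configA}
Suppose that $M$ has a bowtie $(\{1,2,3\},\{4,5,6\},\{2,3,4,5\})$, a triangle $\{2,4,7\}$, and a $4$-cocircuit $\{4,6,7,8\}$.
\begin{itemize}
\item[(i)] If $8$ is in no triangle and $N\preceq M/8$, then $M$ has a triad $\{a,b,c\}$ avoiding $8$ and a circuit $\{f,8,a,b\}$ with $f\in\{6,7\}$.
\item[(ii)] If $N\preceq M/5$, then $N\preceq M/5\ba2$.
\end{itemize}
\end{lemma}

\begin{proof}
The elements $1,2,\dots,8$ are distinct by Lemma~\ref{bowtie}(ii) and orthogonality. For (i), $M/8$ is \sfc\ by (C2) and the dual of Lemma~\ref{seq}, so it has a $4$-fan $(f,a,b,c)$. Then $\{a,b,c\}$ is a triad of $M$, so it avoids every triangle, and $\{f,8,a,b\}$ is a circuit. Orthogonality with $\{4,6,7,8\}$ and $\{2,3,4,5\}$ gives $f\in\{6,7\}$.

Suppose that (ii) fails, and let $H=M/5\ba4$. Then $N\preceq H$ but $N\not\preceq H\ba2$. In $H$, the set $\{2,6,7\}$ is a cycle and $\{6,7,8\}$ is a cocycle. By Lemma~\ref{fanminor}(ii), $N\preceq H/8$, and neither $H\ba6$ nor $H\ba7$ has an $N$-minor. A triangle of $M$ containing $8$ would contain $4$, $6$, or $7$. As $4$ and $6$ are parallel in $M/5$, this would put $6$ or $7$ in a cycle of $H/8$ of size at most two. So there is no such triangle, and (i) provides $f,a,b,c$.

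We show that $M^*$ has an anchor with respect to $N^*$, in which
\[X=\{5,8\},\qquad Z=\{4,6,7,8\},\qquad (b_0,c_0,a_1,b_1,c_1)=(f,8,a,b,c).\]
In $M/c$, the set $\{1,\dots,7\}$ is cohesive and its full closure contains $\{f,8\}$. Hence $\{a,b\}$ is cohesive by (C1), and (A1) follows from Lemma~\ref{seq}.

For (A2), suppose that $M/I\ba J\cong N$ with $\{5,8\}\subseteq I$. Since $4$ and $6$ are parallel in $M/5$, either one of them is in $J$ or both are in $I$. In each case, we can arrange that $4\in J$ while changing the minor at most by renaming $4$ as $6$. Now apply Lemma~\ref{fanminor}(ii) to $(f,a,b,c)$ in $H/8$. It shows that $c\in I$ and that $a$ and $b$ lie in a triangle of $M/I\ba J$. This is (A2) for $M^*$.

Finally, (A3) holds because no triad of $M$ meets $\{4,5,6,7\}$. As $|Z|=4$, this anchor contradicts Lemma~\ref{end}.
\end{proof}

\section{Bowties and ladders}
\label{ladders}

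The following lemma is the only place where a mixed ladder move arises.

\begin{lemma}
\label{ladder}
Let $(T_0,T_1,D_0)$ be a bowtie of $M$ such that $N\preceq M/b_1$ and $T_1$ is the only triangle meeting $\{a_1,b_1\}$. Then $M$ has a bowtie $(T_1,T,D)$ with $\{a_1,c_1\}\subseteq D$.
\end{lemma}

\begin{proof}
Suppose not. For every $k\ge1$, we shall construct a set
\[L_k=T_1\cup\dots\cup T_k\cup\{d_1,\dots,d_{k-1}\}\]
of $4k-1$ distinct elements, contradicting the finiteness of $M$. Writing $B_k=M\ba c_1,\dots,c_k$, we maintain the following conditions.
\begin{itemize}
\item[(I1)] For $1\le i<k$, the set $S_i$ is a triangle, $D_i$ and $C_i$ are $4$-cocircuits, and $c_i\notin T_0$.
\item[(I2)] For $1\le i\le k$, the set $T_i$ is the unique triangle containing $b_i$.
\item[(I3)] $B_k$ is \sfc, and each of its $4$-fans has the form $(u,v,w,b_k)$, where $\{v,w,b_k,c_k\}$ is a cocircuit of $M$.
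\item[(I4)] $N\preceq B_k/b_k$.
\end{itemize}
For $k=1$, only (I3) needs comment. The matroid $B_1$ is \sfc\ by Lemma~\ref{bowtie}(iii). If $(u,v,w,x)$ is a $4$-fan of $B_1$, then $\{v,w,x,c_1\}$ is a cocircuit of $M$, so $x\in\{a_1,b_1\}$. Our supposition and Lemma~\ref{bowtie}(i) exclude $x=a_1$. Now assume that (I1)--(I4) hold for $k$.

\begin{sublemma}
\label{L1}
$M$ has a $4$-cocircuit $C_k$, where $d_0,d_k\notin L_k$. No triangle of $B_k$ meets $L_k\cup\{d_0,d_k\}$.
\end{sublemma}

By Lemma~\ref{third} applied to $(T_{k-1},T_k,D_{k-1})$, some $4$-cocircuit contains $\{a_k,c_k\}$. It avoids $T_{k-1}$ by Lemma~\ref{bowtie}(ii). If $k\ge2$, it therefore contains $d_{k-1}$, by orthogonality with $S_{k-1}$, and we call its fourth element $d_k$. If $k=1$, we call its other two elements $d_0$ and $d_1$, in an order to be chosen in~\ref{L4}.

The triangles $T_1,\dots,T_k,S_1,\dots,S_{k-1}$ cover $L_k$, and each meets $C_1-d_0$ and $C_k-d_k$ in an even number of elements. So $d_0,d_k\notin L_k$. A triangle of $B_k$ avoids $b_1,\dots,b_k$ by (I2), and avoids the triads $C_i-c_i$ of $B_k$ by (I3). Thus \ref{L1} holds.

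\begin{sublemma}
\label{L2}
$M$ has a triangle $T_{k+1}$ avoiding $L_k\cup\{d_0,d_k\}$ such that $D_k$ is a cocircuit.
\end{sublemma}

If $k\ge4$, then the open string $b_1,c_1,T_2,\dots,T_k$ and the elements $d_1,\dots,d_k$ form a ladder structure, and trimming it gives $B_k$. If $k\le3$, then $B_k$ is obtained by removing at most three elements. In either case, $B_k$ has a $4$-fan, which we label $(c_{k+1},a_{k+1},b_{k+1},b_k)$. Then \ref{L2} follows from (I3) and~\ref{L1}.

\begin{sublemma}
\label{L3}
We have $d_0\ne d_k$, and $T_0$ avoids $L_k\cup\{d_0,d_k\}$. If $k\ge2$, then no cocycle contained in $L_k$ contains $a_1$.
\end{sublemma}

For $k=1$, this is clear from~\ref{L1}, so let $k\ge2$. The set $L_k$ contains $2k-1$ independent triangles. It also contains the $2k-3$ independent cocircuits $D_1,\dots,D_{k-1},C_2,\dots,C_{k-1}$, none of which contains $a_1$. Its complement contains $T_{k+1}\cup d_0$, so $\lambda(L_k)\ge3$. The last assertion now follows from~\eqref{count}. Applying it to $C_1\btu C_k$ and to $D_0$, we see that $d_0\ne d_k$ and $T_0\ne T_k$.

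Suppose that $c_k\in T_0$. By orthogonality with $D_k$, the triangle $T_0$ also contains an element of $T_{k+1}$. One of these two elements lies in $D_0$, so $T_k$ or $T_{k+1}$ meets $D_0$. Both avoid $\{a_1,b_1\}$, so one of them contains $\{b_0,c_0\}$ and equals $T_0$. This is impossible, as $T_k\neq T_0$ and $c_k\notin T_{k+1}$. Hence $T_0$ is a triangle of $B_k$, and \ref{L3} follows from~\ref{L1}.

\begin{sublemma}
\label{L4}
The labels can be chosen so that $S_k$ is a triangle.
\end{sublemma}

By orthogonality with $D_0$ and $D_k$, if $T_0$ and $T_{k+1}$ are different but meet, then their common element is $a_0=c_{k+1}$. Thus $B_k/b_k$ is obtained by a mixed ladder move if $k\ge3$, and by removing at most three elements otherwise. It is \sfc\ by Lemma~\ref{peel}(ii), so it has a $4$-fan. By the same lemma, after possibly interchanging $a_{k+1}$ and $b_{k+1}$, this fan is $(a_{k+1},v,w,x)$, where $Y=\{a_{k+1},b_k,v,w\}$ is a circuit of $B_k$ and $\{v,w,x\}$ avoids $T_0$.

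Suppose that $a_k\in Y$, say $v=a_k$. Then $Y\btu T_k=\{c_k,w,a_{k+1}\}$ is a triangle, and $w\in\{d_{k-1},d_k\}$ by orthogonality with $C_k$. If $k\ge2$, then $w=d_k$ by orthogonality with $C_{k-1}$. If $k=1$, we choose the labels so that $w=d_1$. In both cases, \ref{L4} holds.

Now suppose that $a_k\notin Y$. If $k=1$, then orthogonality with $D_0$ puts $a_2$ in $T_0$, so $D_1$ contradicts Lemma~\ref{bowtie}(ii). Hence $k\ge2$ and, by orthogonality with $D_{k-1}$, we may assume that $v=b_{k-1}$. No $C_i$ meets $Y-w$, so no $C_i$ contains $w$. If $k\ge3$, then $w=b_{k-2}$ by orthogonality with $D_{k-2}$. If $k\ge4$, then $Y$ meets $D_{k-3}$ in a single element. Thus $k\in\{2,3\}$ and $b_1\in Y$. By orthogonality, $a_{k+1}\in D_0$, so $T_{k+1}=T_0$.

Let $k=2$. Then $w\notin T_0\cup L_2$. The triad $\{b_1,w,x\}$ of $B_2$ meets the cycle $T_1\btu S_1=\{a_1,b_1,d_1,a_2\}$ evenly, so $x\in L_2$. The $11$-element set $T_0\cup L_2\cup w$ contains five independent cycles, $T_0,T_1,T_2,S_1$, and $Y$. It also contains four independent cocycles, namely $D_0,D_1,D_2$, and a cocircuit that contains $w$ and lies in $\{b_1,w,x,c_1,c_2\}$. By~\eqref{count}, this set is $3$-separating; a contradiction as $|E(M)|\ge16$.

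Let $k=3$. By~\ref{L3}, $D_0\btu D_3\not\subseteq L_3$, so $D_0=\{a_4,c_4,a_1,b_1\}$. The $14$-element set $W=T_0\cup L_3$ contains seven independent cycles, $T_0,\dots,T_3,S_1,S_2,Y$, and five independent cocycles, $D_0,\dots,D_3,C_2$. Hence $\lambda(W)\le2$. By~\ref{L1}, $E(M)-W$ is not a triangle, so it is either $\{d_0,d_3\}$ or a triad $\{d_0,d_3,y\}$. The symmetric difference of the seven cocircuits $D_0,\dots,D_3,C_1,C_2,C_3$ is $\{b_4,c_4,d_0,d_3\}$. So, in the second case, $\{b_4,c_4,y\}$ is a triad meeting a triangle, which is impossible. In the first case, $r(M)=r(W)\le7$, so these seven independent cocircuits span the cocycle space. Each meets $\{c_4,a_1,d_0\}$ evenly, so this set is a second triangle containing $a_1$. This contradiction proves~\ref{L4}.

\medskip
We now have $L_{k+1}$, and (I1) holds for $k+1$.

\begin{sublemma}
\label{L5}
Conditions {\rm (I2)} and {\rm (I3)} hold for $k+1$.
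\end{sublemma}

By (I2) and orthogonality with $D_k$ and $C_k$, a triangle other than $T_{k+1}$ that contains $b_{k+1}$ must be $\{b_{k+1},c_k,d_{k-1}\}$. Then the $8$-element set $T_k\cup T_{k+1}\cup\{d_{k-1},d_k\}$ contains four independent cycles and two independent cocycles, so it is $3$-separating. This contradiction proves (I2).

For any $4$-fan of $B_k$, the cocircuit in (I3) meets $S_k$ and, by~\ref{L1}, avoids $d_k$. It therefore contains $\{b_k,c_k,a_{k+1}\}$ and equals $D_k$. Hence every $4$-fan of $B_k$ has guts element $c_{k+1}$. By Lemma~\ref{peel}(i), $B_{k+1}$ is \sfc. Moreover, for each of its $4$-fans $(u,v,w,x)$, the set $\{v,w,x,c_{k+1}\}$ is a cocircuit of $B_k$, and $x\in\{a_{k+1},b_{k+1}\}$. This cocircuit avoids $L_k\cup d_k$ by~\ref{L1}. By orthogonality with $T_1,\dots,T_k$, it is a cocircuit of $M$. By orthogonality with $S_k$, we have $x=b_{k+1}$. Thus \ref{L5} holds.

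\begin{sublemma}
\label{L6}
Condition {\rm (I4)} holds for $k+1$.
\end{sublemma}

The set $\{a_i,c_i\}$ is a cycle of $M/b_i$, and $\{b_i,b_{i+1}\}$ is a cocycle of $M\ba c_i,a_{i+1}$. Using these facts alternately gives
\[M/b_1\ba a_1,a_2,\dots,a_{k+1}\cong M/b_2\ba c_1,a_2,\dots,a_{k+1}\cong\dots\cong B_{k+1}/b_{k+1}.\]
We show that the first of these matroids has an $N$-minor. Lemma~\ref{configA} applies with
\[(1,2,\dots,8)=(c_2,a_2,b_2,c_1,b_1,a_1,d_1,d_0).\]
Part (ii) gives $N\preceq M/b_1\ba a_2$, so $N\preceq M/b_1\ba a_1,a_2$. This settles the case $k=1$.

Let $k\ge2$. A triangle containing $d_0$ contains $c_1$, by~\ref{L1} for $k=1$. It differs from $T_1$ and $S_1$, so it contains $b_2$ by orthogonality with $D_1$, contrary to (I2). Thus $d_0$ is in no triangle. If $N\preceq M/d_0$, then Lemma~\ref{configA}(i) gives a circuit in which just one element lies in a triangle, this element being $a_1$ or $d_1$. Every element of $D_0\cup C_2$ lies in a triangle, so this contradicts orthogonality. Hence $N\not\preceq M/d_0$.

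Now colour $M$ using $X=\{a_1\}$. By Lemma~\ref{fanminor}(i) applied to $(a_2,c_1,d_1,d_0)$ in $M\ba a_1$, the element $a_2$ is red and $d_1$ is green. Applying Lemma~\ref{colour}(iii) to $C_i$ and $S_i$ for $i=2,\dots,k$ in turn, we find that $a_{i+1}$ is red and $d_i$ is green. As $N\preceq M/b_1\ba a_1$, some model contracts $b_1$, and this model deletes $a_1,\dots,a_{k+1}$. This proves~\ref{L6} and completes the induction.
\end{proof}

\section{The proof of the main theorem}
\label{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We continue to assume that there is no win. Let $T=\{4,5,6\}$, and define models and colours using $X=\{4\}$. By Lemma~\ref{fanminor}(ii) applied to $(1,2,3,5)$ in $M\ba4$,
\begin{equation}
\label{five}
\text{every model contracts $5$ and keeps $1$, $2$, and $3$.}
\end{equation}
Hence $N\preceq M/5$. Since $4$ and $6$ are parallel in $M/5$, it also follows that neither $M/5\ba2$ nor $M/5\ba3$ has an $N$-minor. A second triangle containing $5$ would put $2$ or $3$ in a parallel pair of $M/5$. So $T$ is the only triangle containing $5$.

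By Lemma~\ref{third}, $M$ has a $4$-cocircuit $\{4,6,7,8\}$, and this avoids $\{1,2,3\}$ by Lemma~\ref{bowtie}(ii). By orthogonality and symmetry, a second triangle containing $4$ may be taken to be $\{2,4,7\}$, which contradicts Lemma~\ref{configA}(ii). So $T$ is the only triangle containing $4$.

By Lemma~\ref{ladder}, $M$ has a bowtie $(T,T_1,\{4,6,a_1,b_1\})$. A second triangle $T'$ containing $6$ would meet $\{a_1,b_1\}$. Then $T'\cup T_1$ would be a $5$-element $3$-separating set in the \ffsc\ matroid $M\ba4$. Therefore
\begin{equation}
\label{alone}
\text{no other triangle of $M$ meets $T$.}
\end{equation}

Suppose first that $N\preceq M\ba4/6$. By~\eqref{five}, the matroid $M\ba4/5,6$, which equals $M/T$, has an $N$-minor. In particular, $N\preceq M/4$. Applying Lemma~\ref{ladder} with the roles of $4$ and $5$ interchanged, we get a bowtie on $T$ whose cocircuit contains $\{5,6\}$. So each of the three pairs in $T$ lies in the cocircuit of a bowtie on $T$.

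By~\eqref{alone}, $5$ is in no triangle of $M\ba4$. Also $6$ is in no triangle $\{6,y,z\}$ of $M\ba4/5$, for otherwise $\{6,y,z\}$ or $\{4,y,z\}$ is a triangle of $M$. Apply the dual of Lemma~\ref{seq} twice, starting from $M\ba4$ and using the cohesive sets $\{1,2,3\}$ and $T_1$. This shows that $M/T$ is \sfc, so it has a $4$-fan $(u,v,w,x)$. Then $\{v,w,x\}$ is a triad of $M$, so it avoids every triangle. Since $T$ is a cycle, it follows that $\{u,v,w,t\}$ is a circuit of $M$ for some $t$ in $T$. Two of our three bowtie cocircuits contain $t$ and, by orthogonality, both contain $u$. This contradicts Lemma~\ref{bowtie}(ii).

We conclude that $N\not\preceq M\ba4/6$. Then $X$, the string $b_0,c_0,T_1$ with $(b_0,c_0)=(6,4)$, and the circuit $Z=T$ form an anchor. Indeed, (A1) follows from Lemma~\ref{bowtie}(iii), (A2) from Lemma~\ref{fanminor}(i), and (A3) from~\eqref{alone}. Let $T_n$ be the last triangle of a longest string as in Section~\ref{strings}. By Lemmas~\ref{end} and~\ref{return}, we may assume that $M$ has the bowtie
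\[(T,T_n,\{5,6,c_n,b_n\}).\]
By~\eqref{alone} and orthogonality, $T_n$ is the only triangle meeting $\{c_n,b_n\}$. As $c_n$ is red, \eqref{five} shows that $N\preceq M/5\ba4,c_n$, and hence that $N\preceq M\ba6,c_n$. In the last matroid, $\{5,b_n\}$ is a cocycle, so $N\preceq M/b_n$.

Lemma~\ref{ladder} now applies to the displayed bowtie, with $(c_n,b_n,a_n)$ in the role of $(a_1,b_1,c_1)$. It gives a bowtie on $T_n$ whose cocircuit contains $\{a_n,c_n\}$. By Lemma~\ref{return}, this cocircuit is $\{5,6,c_n,a_n\}$. It shares three elements with the cocircuit $\{5,6,c_n,b_n\}$, and this contradiction proves the theorem.
\end{proof}

\end{document}
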